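\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{notation}{Notation}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\bbb}{\mathcal{B}}
\newcommand{\sss}{\mathcal{S}}
\newcommand{\llll}{\mathcal{L}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\co}{co}

\begin{document}

\title[A short proof of uniform factorization]{A short proof of uniform factorization for weakly compact operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a separable Banach space and let $Y$ have a shrinking basis or be isomorphic to $C(2^\nn)$. Beanland and Freeman proved that the members of an analytic set of weakly compact operators from $X$ to $Y$ all factor through one reflexive space with a basis. We give a direct proof, based on Mazur's theorem and a single interpolation. It applies to every separable $Y$ with the bounded approximation property, and it allows both spaces to depend on the operator.
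\end{abstract}

\maketitle

\section{Introduction}

An operator $T:X\to Y$ between Banach spaces \emph{factors through} a Banach space $Z$ if $T=BA$ for some bounded operators $A:X\to Z$ and $B:Z\to Y$. Davis, Figiel, Johnson and Pe{\l}czy\'nski \cite{DFJP} showed in 1974 that $Z$ can be taken reflexive whenever $T$ is weakly compact, and that $Z$ can also be given a basis if $Y$ has a shrinking basis. Zippin \cite{Z} used their interpolation method to embed any separable reflexive space in a reflexive space with a basis. Ghoussoub, Maurey and Schachermayer \cite{GMS} later obtained his theorem by a method of slicing and selection.

Descriptive set theory identifies families for which one space $Z$ will do. Argyros and Dodos \cite{AD} proved that the members of an analytic set of reflexive spaces with bases embed complementably in a single reflexive space with a basis. Dodos and Ferenczi \cite{DF} parametrized the method of \cite{GMS} and obtained a uniform version of Zippin's theorem. For operators, the main theorem of Beanland and Freeman is the following.

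\begin{thm}[\cite{BF}]\label{BF}
Let $X$ be a separable Banach space, and let $Y$ be a Banach space which has a shrinking basis or is isomorphic to $C(2^\nn)$. If $\aaa\subset\llll(X,Y)$ is analytic in the strong operator topology and consists of weakly compact operators, then all members of $\aaa$ factor through one reflexive Banach space with a basis.
\end{thm}

The goal of this paper is to give a short proof of Theorem \ref{BF}. The proof uses only that $Y$ has a basis, so the two cases are treated together and we obtain more.

\begin{thm}\label{BAP}
Theorem \ref{BF} holds for every separable Banach space $Y$ with the bounded approximation property.
\end{thm}

The proof in \cite{BF} uses the coanalyticity of the weakly compact operators to enlarge $\aaa$ to a Borel set. It then attaches an interpolation space to each operator, checks that the construction is Borel, and applies the Argyros--Dodos theorem, which requires a second interpolation. For $Y=C(2^\nn)$ it also needs the parametrized selection theorem of \cite{DF}. Antunes, Beanland and Braga \cite{ABB} extended the result to further classes, including range spaces with unconditional bases. Recently, A.~Acuaviva and P.~Acuaviva \cite[Theorem 8.1]{AA} obtained the case of a single operator in Theorem \ref{BAP}.

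Of the results above we use only the interpolation lemma of \cite{DFJP}, and from descriptive set theory we need only that analytic sets are continuous images of $\nn^\nn$. Mazur's theorem shows that a weakly compact convex subset of $Y$ is almost invariant under suitable averages of the basis projections. This replaces both the shrinking hypothesis and the slicing method. We record the averages used for each operator as a point of $2^\nn$, by a choice which need not be measurable. This yields one relatively weakly compact subset of $C(2^\nn,Y)$, which we interpolate.

Several ingredients come from earlier work. Arranging an analytic family along the branches of a tree and then interpolating is the idea of Argyros and Dodos \cite{AD}; see also Kurka \cite{Ku}. Representing a vector by a sequence of finite rank approximations is due to Pe{\l}czy\'nski \cite{P71}, as is the passage from a finite dimensional decomposition to a basis in Lemma \ref{basis}. Combining dominated convergence with Mazur's theorem is a classical device; compare \cite{Ka}. We have not compared our argument with the proof in \cite{AA}, and we claim no priority for the steps that concern a single operator, in particular Lemma \ref{mazur}.

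Section 2 collects classical facts and Section 3 proves Theorems \ref{BF} and \ref{BAP}. In Section 4 we let the spaces vary and recover the reflexive embedding theorems mentioned above. We do not treat the companion theorem of \cite{BF} on operators whose adjoints have separable range.

\section{Preliminaries}

Operators are bounded and linear, and $B_X$ is the closed unit ball of $X$. We use real scalars; the complex case requires only complex rational coefficients in Section 4. A subset of a standard Borel space is \emph{analytic} if it is the image of a Polish space under a Borel map. Every non-empty analytic subset of a Polish space is a continuous image of $\nn^\nn$ \cite[Section 14]{Ke}. The Borel structure of $\llll(X,Y)$ is the one generated by the strong operator topology.

\begin{fact}\label{weak}
Let $\Omega$ be a compact Hausdorff space and $Y$ a Banach space. Suppose that $(f_n)$ is bounded in $C(\Omega,Y)$, that $f\in C(\Omega,Y)$, and that $f_n(\omega)\to f(\omega)$ weakly for each $\omega\in\Omega$. Then $f_n\to f$ weakly.
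\end{fact}

For scalar functions this follows from the Riesz representation theorem and dominated convergence. The general case reduces to the scalar one, since sending $f$ to $(\omega,y^*)\mapsto y^*(f(\omega))$ embeds $C(\Omega,Y)$ isometrically in $C(\Omega\times(B_{Y^*},w^*))$.

\begin{thm}[{\cite[Lemma 1]{DFJP}}]\label{DFJP}
Let $V$ be a weakly compact absolutely convex subset of a Banach space $E$, and let $\|\cdot\|_m$ be the gauge of $2^mV+2^{-m}B_E$. Then
$$D=\Big\{f\in E:\ \|f\|_D:=\Big(\sum_{m=1}^\infty\|f\|_m^2\Big)^{1/2}<\infty\Big\}$$
is a reflexive Banach space, the inclusion $D\to E$ is bounded, and $V\subset B_D$.
\end{thm}

We will use Theorem \ref{DFJP} in the following form. The proof combines standard arguments from \cite{DFJP} and \cite{P71}, and we include it for completeness.

\begin{lem}\label{basis}
Let $(\pi_n)$ be operators of norm at most one on a Banach space $E$, with $\pi_n\pi_m=\pi_{\min(n,m)}$ and $\pi_nf\to f$ for all $f\in E$. Let $W\subset E$ be relatively weakly compact, and suppose that each $\pi_n(W)$ is contained in $W$ and has finite dimensional span. Then there is a reflexive space $Z$ with a basis such that, for every Banach space $X$, every operator $A:X\to E$ with $A(B_X)\subset\overline W$ factors through $Z$.
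\end{lem}

\begin{proof}
Replace $E$ by the closed span of $W$, so that each $\pi_n$ has finite rank. The closed absolutely convex hull $V$ of $W$ is weakly compact by Krein's theorem. Let $D$ be given by Theorem \ref{DFJP}. Since $\overline W\subset B_D$, each $A$ as in the statement factors through $D$. Since $\pi_n(V)\subset V$, the operator $\pi_n$ is a contraction for each of the equivalent norms $\|\cdot\|_m$ on $E$. Hence it is a contraction on $D$, and $\|f-\pi_nf\|_D\to0$ for $f\in D$ by dominated convergence. Thus the spaces $F_n=(\pi_n-\pi_{n-1})D$, where $\pi_0=0$, form a finite dimensional decomposition of $D$. We discard those which are zero.

Fix $n$ and put $d=\dim F_n$. Let $e_1,\dots,e_{d^2}$ list an Auerbach basis of $F_n$ repeated $d$ times, and let $e_j^*$ be the corresponding coordinate functionals, so that $\|e_j\|=\|e_j^*\|=1$. Let $H_n$ be the space of scalar sequences $(c_j)_{j\le d^2}$ with the norm $\max_l\|\sum_{j\le l}c_je_j\|_D$. Its unit vector basis is monotone. Define $a:F_n\to H_n$ and $b:H_n\to F_n$ by
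$$af=\big(e_j^*(f)/d\big)_j\quad\text{and}\quad b\big((c_j)_j\big)=\sum_jc_je_j.$$
Then $ba$ is the identity and $\|b\|\le1$. Also $\|a\|\le2$, because each partial sum of $\sum_je_j^*(f)e_j/d$ consists of $(r/d)f$, for some $0\le r\le d$, and fewer than $d$ terms of norm at most $\|f\|_D/d$. Put $G_n=\ker b$. The map $(f,g)\mapsto af+g$ from $F_n\oplus_2G_n$ to $H_n$ has norm at most $3$, and its inverse $h\mapsto(bh,h-abh)$ has norm at most $4$. So $F_n\oplus_2G_n$ has a basis with constant at most $12$.

The reflexive space $Z=D\oplus_2(\sum_nG_n)_{\ell_2}$ has the finite dimensional decomposition $(F_n\oplus_2G_n)_n$, so these bases, listed in order, form a basis of $Z$. Finally, an operator which factors through $D$ factors through $Z$.
\end{proof}

\section{Simultaneous Factorization}

\begin{notation}
The following data are fixed through Proposition \ref{general}.
\begin{itemize}
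\item[(a)] $Y$ is an infinite dimensional Banach space with a basis, $(P_j)$ are the basis projections, and $\kappa=\sup_j\|P_j\|$.
\item[(b)] $\bbb\subset Y^\nn$ is a non-empty analytic set such that the norm closure $\overline{\{v_j:j\in\nn\}}$ is convex and weakly compact for every $(v_j)\in\bbb$. We fix a continuous surjection $p\mapsto(g_j(p))_j$ from $\nn^\nn$ onto $\bbb$ and put $K_p=\overline{\{g_j(p):j\in\nn\}}$.
\item[(c)] $\sss$ is the countable set of convex combinations of the $P_j$ with rational coefficients. For $R,S\in\sss$ we write $R<S$ if $R\in\co\{P_j:j\le m\}$ and $S\in\co\{P_j:j>m\}$ for some $m$. In that case $RS=R$.
\end{itemize}
\end{notation}

\begin{lem}\label{mazur}
Let $K\subset Y$ be non-empty, convex and weakly compact, and let $\ee>0$ and $m\in\nn$. There is $S\in\sss\cap\co\{P_j:j>m\}$ with $\dist(Sy,K)<\ee$ for all $y\in K$.
\end{lem}

\begin{proof}
Give $K$ the weak topology. The function $\varphi_j(y)=\dist(P_jy,K)$ is continuous on $K$, since $P_j$ has finite rank. As $0\le\varphi_j(y)\le\|P_jy-y\|$, the sequence $(\varphi_j)$ is uniformly bounded and tends to zero pointwise. By Fact \ref{weak} it is weakly null in $C(K)$. By Mazur's theorem some finite convex combination $\sum_{j>m}\lambda_j\varphi_j$ has norm less than $\ee$, and we may take the $\lambda_j$ rational. Put $S=\sum_j\lambda_jP_j$. The distance to a convex set is a convex function, so $\dist(Sy,K)\le\sum_j\lambda_j\varphi_j(y)<\ee$ for all $y\in K$.
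\end{proof}

Let $(S_k,u_k)_{k\in\nn}$ enumerate the countable set $\sss\times\nn^{<\nn}$. Call a finite or infinite set $M=\{k_1<k_2<\cdots\}\subset\nn$ a \emph{chain} if, for all $k<l$ in $M$, we have $S_k<S_l$ and $u_l$ properly extends $u_k$. For an infinite chain we have $S_{k_i}\in\co\{P_j:j\ge i\}$, and hence $S_{k_i}y\to y$ for every $y\in Y$. We say that the chain $M$ \emph{controls} $y\in Y$ if
\begin{equation}\label{control}
\dist(S_{k_i}y,K_q)<1/i\quad\text{whenever $k_i\in M$ and $q\in\nn^\nn$ extends $u_{k_i}$.}
\end{equation}
In that case every initial segment of $M$ also controls $y$.

\begin{lem}\label{chain}
For each $p\in\nn^\nn$ there is an infinite chain which controls every $y\in K_p$.
\end{lem}

\begin{proof}
We choose $k_1<k_2<\cdots$ recursively, with each $u_{k_i}$ an initial segment of $p$. At step $i$, Lemma \ref{mazur} gives $S\in\sss$ such that $S_{k_l}<S$ for all $l<i$ and $\dist(Sy,K_p)<1/i$ for all $y\in K_p$. The set
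$$O=\{(z,q):\dist(z,K_q)<1/i\}=\bigcup_j\{(z,q):\|z-g_j(q)\|<1/i\}$$
is open in $Y\times\nn^\nn$ and contains $S(K_p)\times\{p\}$. Since $S(K_p)$ is norm compact, every sufficiently long initial segment $u$ of $p$ satisfies $S(K_p)\times\{q:q\text{ extends }u\}\subset O$. Take $u$ so long that, in addition, it properly extends the earlier $u_{k_l}$ and the index of $(S,u)$ exceeds the earlier $k_l$. Let $k_i$ be this index.
\end{proof}

We now identify $2^\nn$ with the set of subsets of $\nn$. For $M,\sigma\in2^\nn$ put
$$M\wedge\sigma=\sup\{k\in M:\ M\cap[1,k]=\sigma\cap[1,k]\},$$
where $\sup\emptyset=0$. This is symmetric in $M$ and $\sigma$, and it is infinite exactly when $\sigma=M$ and $M$ is infinite. It is also \emph{separately continuous} as a map into the compact space $\{0,1,\dots,\infty\}$. Indeed, for fixed $M$ its values lie in $M\cup\{0,\infty\}$, and for each $k\in M$ the condition $M\wedge\sigma\ge k$ depends only on $\sigma\cap[1,k]$.

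Let $E=C(2^\nn,Y)$, and set $S_0=0$ and $S_\infty=\mathrm{Id}_Y$. For a chain $M$ define
$$J_M:Y\to E,\qquad (J_My)(\sigma)=S_{M\wedge\sigma}\,y.$$
The function $J_My$ is continuous because $k\mapsto S_ky$ is continuous on $M\cup\{0,\infty\}$. We have $\|J_M\|\le\kappa$. If $M$ is finite then $J_M$ has finite rank, and if $M$ is infinite then $(J_My)(M)=y$. The set to be interpolated is
$$W=\{J_My:\ y\in B_Y\text{ and $M$ is a finite chain which controls }y\}.$$

\begin{lem}\label{compact}
The set $W$ is relatively weakly compact in $E$.
\end{lem}

\begin{proof}
Let $w_n=J_{M_n}y_n$, where $y_n\in B_Y$ and $M_n$ is a finite chain which controls $y_n$. The sequence $(w_n)$ is bounded. By Fact \ref{weak} and the Eberlein--\v Smulian theorem, it suffices to find $f\in E$ and a subsequence along which $w_n(\sigma)\to f(\sigma)$ weakly for every $\sigma$.

We may assume that $M_n\to M$ in $2^\nn$. Any two elements of $M$ lie in a common $M_n$, so $M$ is a chain. By separate continuity,
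\begin{equation}\label{eventually}
\text{if $M\wedge\sigma<\infty$, then $w_n(\sigma)=S_{M\wedge\sigma}\,y_n=(J_My_n)(\sigma)$ for all large $n$.}
\end{equation}
If $M$ is finite, then $J_M$ has finite rank, so a subsequence of $(J_My_n)$ converges in norm to some $f\in E$. Since \eqref{eventually} applies to every $\sigma$, this $f$ is as required.

Suppose that $M=\{k_1<k_2<\cdots\}$ is infinite, and let $q\in\nn^\nn$ be the common extension of the $u_{k_i}$. For large $n$ we have $M_n\wedge M=k_{i_n}$, where $i_n\to\infty$. Put
$$z_n=w_n(M)=S_{k_{i_n}}y_n.$$
As $k_{i_n}$ is also the $i_n$-th element of $M_n$, condition \eqref{control} gives $\dist(z_n,K_q)<1/i_n$. The set $K_q$ is weakly compact, so we may assume that $(z_n)$ converges weakly to some $z$. We claim that $f=J_Mz$ works. At the point $M$ we have $w_n(M)=z_n\to z=f(M)$ weakly. If $\sigma\ne M$, then $k=M\wedge\sigma$ belongs to $M\cup\{0\}$, and $S_kS_{k_{i_n}}=S_k$ for large $n$. Hence \eqref{eventually} gives, for large $n$,
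$$w_n(\sigma)=S_ky_n=S_kz_n,$$
and this converges to $S_kz=f(\sigma)$.
\end{proof}

All of our factorization results come from the next proposition.

\begin{prop}\label{general}
There is a reflexive space $Z$ with a basis with the following property. If $X$ is a Banach space and $T:X\to Y$ is an operator with $T(B_X)\subset\overline{\{v_j:j\in\nn\}}$ for some $(v_j)\in\bbb$, then $T$ factors through $Z$.
\end{prop}

\begin{proof}
Define $\pi_n:E\to E$ by $(\pi_nf)(\sigma)=f(\sigma\cap[1,n])$. These are contractions with $\pi_n\pi_m=\pi_{\min(n,m)}$, and $\pi_nf\to f$ by uniform continuity. The identity $M\wedge(\sigma\cap[1,n])=(M\cap[1,n])\wedge\sigma$ gives
\begin{equation}\label{truncate}
\pi_nJ_M=J_{M\cap[1,n]}\quad\text{for every chain }M.
\end{equation}
Thus $\pi_n(W)\subset W$, and $\pi_n(W)$ lies in the sum of the ranges of finitely many finite rank operators. By Lemma \ref{compact} we may apply Lemma \ref{basis}. Let $Z$ be the resulting space.

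Suppose that $T(B_X)\subset K_p$. Scaling $T$ down, we may assume that $\|T\|\le1$. Let $M$ be the infinite chain given by Lemma \ref{chain} for $p$. For $x\in B_X$, equation \eqref{truncate} shows that $\pi_nJ_MTx\in W$ for all $n$, so $J_MTx\in\overline W$. Therefore $J_MT$ factors through $Z$. Composing $J_MT$ with evaluation at the point $M$ gives $T$, so $T$ factors through $Z$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BF}]
In both cases $Y$ has a basis, and we may assume that $Y$ is infinite dimensional and $\aaa\ne\emptyset$. Let $(x_j)$ be dense in $B_X$. The map $T\mapsto(Tx_j)_j$ is continuous for the strong operator topology, so it carries $\aaa$ onto an analytic set $\bbb\subset Y^\nn$. For $T\in\aaa$ the set $\overline{\{Tx_j:j\in\nn\}}=\overline{T(B_X)}$ is convex and weakly compact. Proposition \ref{general} now gives the required space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BAP}]
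Every separable Banach space with the bounded approximation property is isomorphic to a complemented subspace of a space with a basis \cite{JRZ,P71}. So there are a space $Y'$ with a basis and operators $A:Y\to Y'$ and $B:Y'\to Y$ with $BA=\mathrm{Id}_Y$. The preceding proof applies to the analytic set $\{AT:T\in\aaa\}$, and $T=B(AT)$.
\end{proof}

\section{Varying the spaces}

Let $SB$ be the standard Borel space of closed subspaces of $C(2^\nn)$. Fix Borel maps $d_k:SB\to C(2^\nn)$ such that $(d_k(X))_k$ is a dense sequence in $B_X$ for each $X\in SB$. Following \cite{BF}, we code an operator $T:X\to Y$ between members of $SB$ by the triple $(X,Y,(Td_k(X))_k)\in SB\times SB\times C(2^\nn)^\nn$. A set of operators is called analytic if its set of codes is analytic.

\begin{thm}\label{vary}
Let $\aaa$ be an analytic set of weakly compact operators $T:X\to Y$, where $X,Y\in SB$ may depend on $T$ and each $Y$ has the bounded approximation property. Then all members of $\aaa$ factor through one reflexive space with a basis.
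\end{thm}

\begin{proof}
By \cite{P69,P71} there is a space $U$ with a basis which contains a complemented isomorphic copy of every separable space with the bounded approximation property. Let $\bbb$ consist of those $(v_k)\in U^\nn$ for which there are a code $(X,Y,(w_k))$ of a member of $\aaa$ and a constant $C\in\nn$ such that
$$\Big\|\sum_ka_kv_k\Big\|\le C\Big\|\sum_ka_kw_k\Big\|$$
for all finitely supported rational sequences $(a_k)$. This is a Borel condition on $(v_k)$ and $(w_k)$, so $\bbb$ is analytic. The condition says that $w_k\mapsto v_k$ extends to an operator on the closed span of $(w_k)$. Hence $\overline{\{v_k:k\in\nn\}}$ is convex and weakly compact. Let $Z$ be given by Proposition \ref{general} for $U$ and $\bbb$.

Given $T:X\to Y$ in $\aaa$, choose $A:Y\to U$ and $B:U\to Y$ with $BA=\mathrm{Id}_Y$. Then $(ATd_k(X))_k\in\bbb$. So $AT$ factors through $Z$, and therefore so does $T=B(AT)$.
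\end{proof}

The reflexive embedding theorems of \cite{Z}, \cite{DF} and \cite{AD} follow at once.

\begin{cor}
Let $\aaa\subset SB$ be an analytic set of reflexive spaces. Then there is a reflexive space with a basis which contains an isomorphic copy of each $X\in\aaa$. If every $X\in\aaa$ has the bounded approximation property, the space can be chosen so that these copies are complemented.
\end{cor}

\begin{proof}
The maps $X\mapsto(X,C(2^\nn),(d_k(X))_k)$ and $X\mapsto(X,X,(d_k(X))_k)$ are Borel. For the first assertion apply Theorem \ref{vary} to the inclusions $X\to C(2^\nn)$, and for the second apply it to the identity operators.
\end{proof}

\end{document}
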